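\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
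\newcommand{\bS}{\mathbf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks[4]

\title[3D Couette flow in a streamwise magnetic field]{Sharp stability thresholds of Couette flow for three-dimensional MHD equations in a streamwise magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Sobolev stability threshold of Couette flow for the three-dimensional incompressible MHD equations on $\T\times\R\times\T$ in a constant streamwise magnetic field $(\beta,0,0)$. A field in this direction does not suppress the lift-up effect. For every $\beta\ne0$ and comparable viscosity $\nu$ and resistivity $\mu$, we prove global stability for perturbations of size $\delta\nu^{1/2}$ in $H^N$ whose streamwise rolls have size $\delta^2\nu$. The $x$-dependent modes undergo enhanced dissipation and inviscid damping. For $\nu=\mu$ we show that both sizes are optimal: the threshold exponent is exactly $1$ for general perturbations and exactly $1/2$ for perturbations with zero streamwise average. The proof rests on two successive corrections built from the Alfv\'en oscillations, which show that waves of size $\eps$ create rolls of size only $\eps^2$.
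\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the incompressible MHD equations
\begin{equation}
\begin{cases}
 \partial_tU+U\cdot\nabla U+\nabla P=\nu\Delta U+B\cdot\nabla B,\\
 \partial_tB+U\cdot\nabla B=\mu\Delta B+B\cdot\nabla U,\\
 \diver U=\diver B=0,
\end{cases}
\qquad (x,y,z)\in\T\times\R\times\T,
\label{eq:MHD}
\end{equation}
with $\T=\R/(2\pi\Z)$, viscosity $\nu>0$ and resistivity $\mu>0$. Our subject is the steady state in which the magnetic field is parallel to a Couette flow:
\[
 U=(y,0,0),\qquad B=(\beta,0,0),\qquad\beta\ne0.
\]
A perturbation $(u,b)$ of this state solves
\begin{equation}
\begin{cases}
 (\partial_t+y\partial_x)u-\nu\Delta u+u^2e_1-\beta\partial_xb+\nabla\Pi=b\cdot\nabla b-u\cdot\nabla u,\\
 (\partial_t+y\partial_x)b-\mu\Delta b-b^2e_1-\beta\partial_xu=b\cdot\nabla u-u\cdot\nabla b,\\
 \diver u=\diver b=0,\qquad (u,b)|_{t=0}=(u_{\rm in},b_{\rm in}).
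\end{cases}
\label{eq:pert}
\end{equation}

The linear stability of shear flows along a magnetic field is a classical topic, studied by Stuart~\cite{Stu54} and Hunt~\cite{Hun66}. At the nonlinear level one asks for the \emph{transition threshold} \cite{BGM17,Lis20}: the least $\gamma$ such that perturbations of size $o(\nu^\gamma)$ stay of size $o(1)$ for all time and eventually decay.

For the three-dimensional Navier--Stokes equations the main obstruction is the lift-up effect \cite{EP75}. An $x$-independent \emph{roll} in the $(y,z)$ plane of size $r$ produces a \emph{streak} in the first component of size $r/\nu$. Bedrossian--Germain--Masmoudi proved stability at size $\nu^{3/2}$ in Sobolev spaces \cite{BGM17} and at size $\nu$ in Gevrey spaces \cite{BGM20}, and Wei--Zhang~\cite{WZ21} reached the size $\nu$ in $H^2$. Even when no roll is present initially, $x$-dependent \emph{waves} create rolls through their Reynolds stress. This is the oblique route to transition \cite{SH92,RSBH98,Cha02}.

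The known thresholds for \eqref{eq:MHD} concern fields $\alpha(\sigma,0,1)$, whose spanwise component removes the lift-up effect. For strong fields, Liss~\cite{Lis20} obtained $\gamma\le1$ when $\sigma$ is Diophantine and $\gamma\le4/3$ for every $\sigma$. Rao--Zhang--Zi~\cite{RZZ25} allowed $\nu\ne\mu$, and Wang--Xu--Zhang~\cite{WXZ26} proved $\gamma\le1$ for rational $\sigma$. For $\sigma=0$ and data with zero $x$-average, Knobel~\cite{Kno3D} obtained the exponent $5/6$. The streamwise direction is the one horizontal direction outside this family, and we know of no previous threshold for it in three dimensions.

In two dimensions, where there is no lift-up effect, the streamwise field is much better understood. Dolce~\cite{Dol24} obtained the exponent $2/3$ and Knobel~\cite{KnoE} every exponent above $1/3$. Wu--Yu--Zhu~\cite{WYZ26} reached $1/3$ by correcting the energy with a cubic term that cancels the main nonlinear interaction. Their correction is the starting point of the present work.

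We solve the three-dimensional threshold problem for the streamwise field, both for general perturbations and for the oblique route. Write $\bar f$ for the average of $f$ in $x$ and $f_{\ne}=f-\bar f$. For a vector, let $f^\perp=(f^2,f^3)$. Let $\Lambda_t^2=1-\partial_x^2-(\partial_y+t\partial_x)^2-\partial_z^2$.

\begin{theorem}\label{thm:main}
Let $N=10^4$, $\beta\ne0$ and $P_0\ge1$. There are $\delta_0,\nu_0,c,C>0$, depending only on $\beta$ and $P_0$, such that the following holds when $0<\nu\le\nu_0$ and $P_0^{-1}\le\mu/\nu\le P_0$. If the divergence-free data satisfy
\begin{equation}
 \|(u_{\rm in},b_{\rm in})\|_{H^N}\le\eps,\qquad
 \|(\bar u_{\rm in}^\perp,\bar b_{\rm in}^\perp)\|_{H^N}\le\eps^2,\qquad
 \eps\le\delta_0\nu^{1/2},
 \label{eq:data}
\end{equation}
then \eqref{eq:pert} has a unique global solution, and for all $t\ge0$
\begin{align}
 \|\Lambda_t^{10}(u_{\ne},b_{\ne})(t)\|_{L^2}&\le C\eps e^{-c\nu^{1/3}t},\label{eq:waves}\\
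 \|(\bar u^\perp,\bar b^\perp)(t)\|_{H^{10}}&\le C\eps^2,\label{eq:rolls}\\
 \|(\bar u^1,\bar b^1)(t)\|_{H^{10}}&\le C(\eps+\eps^2/\nu).\label{eq:streaks}
\end{align}
Moreover, $\|(u,b)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

The theorem covers all data of size $\delta_0^2\nu$, and all data of size $\delta_0\nu^{1/2}$ with zero $x$-average. In both cases the bound \eqref{eq:streaks} is attained.

\begin{theorem}\label{thm:sharp}
Let $\mu=\nu$ and $\beta\ne0$. There are $c_*,\delta_1>0$ such that, for each $0<\delta\le\delta_1$ and all sufficiently small $\nu$, there exist
\begin{enumerate}
\item[(a)] data with zero $x$-average and $\|(u_{\rm in},b_{\rm in})\|_{H^N}\le\delta\nu^{1/2}$,
\item[(b)] $x$-independent data with $\|(u_{\rm in},b_{\rm in})\|_{H^N}\le\delta^2\nu$,
\end{enumerate}
whose solutions satisfy $\sup_t\|u^1(t)\|_{L^2}\ge c_*\delta^2$.
\end{theorem}

\begin{corollary}\label{cor}
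For $\mu=\nu$, the threshold for remaining small in $L^2\cap L^\infty$ is $1$ for general $H^N$ data and $1/2$ for $H^N$ data with zero $x$-average. Under the assumptions of Theorem~\ref{thm:main}, one also has the inviscid damping estimate
\[
 \|\Lambda_t^{8}(u^2_{\ne},b^2_{\ne})(t)\|_{L^2}\le C\eps(1+t)^{-1}e^{-c\nu^{1/3}t}.
\]
\end{corollary}

\begin{remark}
No lower bound on $|\beta|$ is imposed, and the value of $N$ is far from optimal. Optimality is proved only for $\mu=\nu$. It means that the perturbation grows to a size independent of $\nu$; we make no claim about turbulence above the threshold.
\end{remark}

We now describe the argument. In the Elsasser variables $W_s=u+sb$, $s=\pm1$, the nonlinearity is $W_{-s}\cdot\nabla W_s$. If the two factors have streamwise wave numbers $k_q$ and $k_r$, the interaction oscillates relative to its output at the frequency
\begin{equation}
 -s\beta k_q+s\beta k_r-s\beta(k_q+k_r)=-2s\beta k_q.
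 \label{eq:phase}
\end{equation}
Division by this frequency defines the correction of \cite{WYZ26}, a normal form in the sense of Shatah~\cite{Sha85}. We apply it to the unknown instead of the energy. At size $\nu^{1/2}$ the resulting cubic terms are absorbed by the dissipation, so the second-difference cancellation of \cite{WYZ26} is not needed.

The three-dimensional difficulty is a feedback loop from waves to rolls and streaks and back. Waves live for a time $\nu^{-1/3}$, so a stress without oscillation would create rolls of size $\eps^2\nu^{-1/3}$. At low frequencies, one use of \eqref{eq:phase} improves this to $\eps^2$. At spanwise frequencies near $\nu^{-1/3}$ one correction does not close the loop. We observe that the cubic terms it leaves in the stress still oscillate, and remove them by a second correction. The first component, which the lift-up effect amplifies, receives a smaller weight $S$. It acts on the other components only through terms carrying a streamwise derivative, and these compensate for the loss.

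These estimates hold until a time of order $\nu^{-1/3}\log(1/\nu)$, when the waves are smaller than a high power of $\nu$. From then on we can afford polynomial losses. Around the streak, which grows to size $\eps^2/\nu$, the components $W_{\ne}^\perp$ solve a closed linear system up to negligible terms, and an elementary multiplier gives their decay. Separate estimates for these two components around a streak are also central in \cite{WZ21}.

Section~\ref{sec:boot} introduces the norms and reduces Theorem~\ref{thm:main} to three propositions. Section~\ref{sec:eq} derives the equations for the corrected amplitudes, and Section~\ref{sec:mult} contains the multiplier and product estimates. The three propositions are proved in Sections~\ref{sec:high}, \ref{sec:low} and \ref{sec:late}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor}.

\section{The norms and the bootstrap argument}\label{sec:boot}

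Constants in $\lesssim$ and $O(\cdot)$ depend only on $\beta$ and $P_0$. We always take $\nu$ small, and we put
\[
 \delta=\eps\nu^{-1/2},\qquad \ell=\log(1/\nu),\qquad T=30\nu^{-1/3}\ell .
\]

\subsection{Notation and the corrected amplitudes}

Let $(\sD W)_s=\frac{\nu+\mu}2W_s+\frac{\nu-\mu}2W_{-s}$. This is a symmetric matrix in the index $s$ with eigenvalues $\nu$ and $\mu$. The system \eqref{eq:pert} becomes
\begin{equation}
 (\partial_t+y\partial_x-s\beta\partial_x)W_s-\Delta(\sD W)_s+W_{-s}^2e_1+W_{-s}\cdot\nabla W_s+\nabla\Pi=0.
 \label{eq:els}
\end{equation}
For $p=(k,\eta,l)\in\Z\times\R\times\Z$ set
\[
 h=(k,l),\qquad\xi=(k,\eta-kt,l),\qquad w_s(t,p)=\widehat W_s(t,\xi),\qquad v_s=w_s^\perp .
\]
We write $k_p,h_p,\xi_p$ when several frequencies occur, and $\bar v=\mathbf 1_{k=0}v$. Dropping the index $s$ means taking both signs together. The measure $\dd q$ is normalized so that products become convolutions, and $r=p-q$ throughout. Incompressibility gives
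\begin{equation}
 w(q)\cdot\xi_p=w(q)\cdot\xi_r .
 \label{eq:div}
\end{equation}
Let $D$ act as $\partial_t-\ii s\beta k$ on amplitudes with index $s$, let $\cL=D+|\xi|^2\sD$, and let $\PP_p$ be the projection onto the plane orthogonal to $\xi_p$. Eliminating the pressure from \eqref{eq:els} gives
\begin{equation}
 \cL w_s=-w_{-s}^2e_1+\frac{k\xi}{|\xi|^2}(w_+^2+w_-^2)+n_s,\qquad
 n_s(p)=-\ii\int\bigl(w_{-s}(q)\cdot\xi_p\bigr)\PP_pw_s(r)\dd q.
 \label{eq:w}
\end{equation}
We correct the first component by
\begin{equation}
 \chi_s=w_s^1+\mathbf 1_{k\ne0}\frac{\ii s}{2\beta k}w_{-s}^2,\qquad \varphi=(\chi,v).
 \label{eq:chi}
\end{equation}
This is a version of the adapted velocity of \cite{KnoNR,WYZ26} and of the integration by parts in time of \cite{Lis20}. Clearly $|\varphi|\approx|w|$. Finally, define
\begin{equation}
 S=\min\Bigl\{1,\av k\bigl(\nu^{1/6}+\nu^{-1/6}\av h^{-1}\bigr)\Bigr\},\qquad \psi=\bS\varphi:=(S\chi,v).
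 \label{eq:S}
\end{equation}
Directly from the definition,
\begin{equation}
 \nu^{1/6}\le S\le1,\quad |k|\lesssim S|h|,\quad \frac{\av k}S\le\av k+\nu^{-1/6},\quad
 S|h|\le\av k\bigl(\nu^{-1/6}+\nu^{1/6}|h|\bigr).
 \label{eq:Sbounds}
\end{equation}

\subsection{The low and high norms}

Fix $T_1\le T$. Until Section~\ref{sec:late}, time norms are taken over $[0,T_1]$. They are taken before the norm in $p$, as in \cite{CL95}. The low norms are
\[
 M_j=\Bigl\|\av p^j\sup_tE\,\bigl(|w|+\nu^{-1/3}|\bar v|\bigr)\Bigr\|_{L^2_p},\qquad E=\exp(\nu^{1/3}t\,\mathbf 1_{k\ne0}).
\]
The high norm is allowed to grow. Put
\[
 A=\av p^Ne^{-\nu^{1/3}t},\qquad d=\bigl(\nu|\xi|^2+\nu^{1/3}\av k^{2/3}\bigr)^{1/2},
\]
and define
\begin{gather*}
 \|f\|_{\cX}=\bigl\|\,\|Af\|_{L^\infty_t}+\|dAf\|_{L^2_t}\bigr\|_{L^2_p},\qquad
 \|f\|_{\cY}=\|Af\|_{L^2_pL^2_t},\\
 \|F\|_{\cZ}=\inf\Bigl\{\bigl\|\,\|AF_1\|_{L^1_t}+\|AF_2\|_{L^2_t}\bigr\|_{L^2_p}:\ |F|\le|F_1|+d|F_2|\Bigr\}.
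\end{gather*}
The quantities to be controlled are
\[
 \cE=\|\psi\|_{\cX},\qquad \cR=\nu^{-1/2}\|\av p^{-1}\bar v\|_{\cX},\qquad \cN=\cE+\cR.
\]

In the next three propositions the data satisfy \eqref{eq:data}.

\begin{proposition}\label{prop:high}
Let $\Lambda\ge1$ and suppose that
\begin{equation}
 M_{20}\le\Lambda\eps .
 \label{eq:boot}
\end{equation}
If $\Lambda\delta$ is sufficiently small, then $\cN\lesssim\eps$, with a constant independent of $\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:low}
Under the same assumptions, if $\nu$ is small in terms of $\Lambda$, then
\begin{equation}
 M_{20}\le C_1\eps,\qquad \bigl\|\av p^{15}\sup_t|\bar v|\bigr\|_{L^2_p}\le C_1\eps^2,
 \label{eq:lowout}
\end{equation}
where $C_1$ is independent of $\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:late}
Suppose that \eqref{eq:lowout} holds with $T_1=T$, and that $\delta$ and $\nu$ are small. Then the solution is global, $\int_T^\infty\|\nabla W\|_{L^2}^2\dd t<\infty$, the bounds \eqref{eq:rolls} and \eqref{eq:streaks} hold for $t\ge T$, and for some $c_1>0$
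\begin{equation}
 \|W_{\ne}(t)\|_{H^{10}}\le\eps\nu^8e^{-c_1\nu^{1/3}(t-T)},\qquad t\ge T.
 \label{eq:late}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The usual energy method (see \cite{ST83}) gives a unique maximal solution in $C_tH^N\cap L^2_{t,\rm loc}H^{N+1}$, which continues as long as its $H^{10}$ norm is bounded. The term $y\partial_x$ is harmless here, since it is skew-adjoint and $[\partial_y,y\partial_x]=\partial_x$. For this solution $n\in L^2_tH^{N-1}$ locally in time. By Duhamel's formula at each frequency, the norms above are therefore finite and continuous in $T_1$.

Take $\Lambda=2C_1$, enlarging $C_1$ so that $M_{20}\le C_1\eps$ at $T_1=0$. Then choose $\delta_0$ and $\nu_0$ small. Proposition~\ref{prop:low} improves \eqref{eq:boot}, so the solution reaches time $T$ and satisfies \eqref{eq:lowout}. This gives \eqref{eq:waves}--\eqref{eq:streaks} on $[0,T]$. Proposition~\ref{prop:late} gives them for $t\ge T$, because $\|\Lambda_t^{10}f\|_{L^2}\lesssim\av t^{10}\|f\|_{H^{10}}$ and $e^{\nu^{1/3}T/8}\le\nu^{-4}$.

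Finally, $\|\nabla W\|_{L^2}^2$ is integrable in time and has a bounded derivative, so it tends to zero. Interpolation with the bounds in $L^2$ and $H^{10}$ gives $\|W\|_{L^\infty}\to0$.
\end{proof}

\section{The equations for the corrected amplitudes}\label{sec:eq}

Let $\rho=|k||h|/|\xi|^2$. At every frequency, $\int_\R\rho\dd t\le\pi$.

\begin{lemma}\label{lem:eq}
For $k\ne0$ we have $|w^2|\lesssim|h||\psi|/|\xi|$. At all frequencies,
\begin{align*}
 \cL v_s&=O(\rho|\psi|)+n_s^\perp,\\
 \cL\chi_s&=\mathbf 1_{k\ne0}\Bigl[O\bigl(\rho|\psi|+\nu|\xi|^2|v|\bigr)+\frac{\ii s}{2\beta k}n_{-s}^2\Bigr]-\mathbf 1_{k=0}w_{-s}^2+n_s^1 .
\end{align*}
\end{lemma}
\begin{proof}
Incompressibility gives $|\xi||w^2|\lesssim|k||w^1|+|h||v|$. The first claim follows from $|w^1|\lesssim|\chi|+|v|$ and $|k|\lesssim S|h|$. Hence the linear pressure term in \eqref{eq:w} is $O(\rho|\psi|)$, which is the equation for $v$.

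For $k\ne0$ we have
\[
 (\partial_t-\ii s\beta k)\frac{\ii s}{2\beta k}w_{-s}^2=w_{-s}^2+\frac{\ii s}{2\beta k}Dw_{-s}^2 .
\]
The first term on the right cancels the lift-up term in \eqref{eq:w}. Substituting \eqref{eq:w} for $Dw_{-s}^2$ gives the equation for $\chi$.
\end{proof}

\begin{lemma}\label{lem:lin}
Suppose that $f=(f^1,f^\perp)$ satisfies
\[
 |\cL f^\perp|\lesssim\rho|f|+|F|,\qquad |\cL f^1|\lesssim\rho|f|+\nu|\xi|^2|f^\perp|+|F|.
\]
Then
\begin{equation}
 \|f\|_{\cX}\lesssim\|\av p^Nf(0)\|_{L^2_p}+\|F\|_{\cZ},
 \label{eq:linX}
\end{equation}
and, for $k\ne0$,
\begin{equation}
 |f(t)|\lesssim e^{-2\nu^{1/3}t}|f(0)|+\int_0^te^{-2\nu^{1/3}(t-t')}|F(t')|\dd t'.
 \label{eq:lindecay}
\end{equation}
\end{lemma}
\begin{proof}
Fix $p$ and let $e=|f^\perp|^2+c_0|f^1|^2$. For $c_0$ small, the dissipation absorbs the term $\nu|\xi|^2|f^\perp|$, and
\begin{equation}
 \partial_te+c\nu|\xi|^2e\le C\rho e+C|F|\sqrt e .
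 \label{eq:e}
\end{equation}
For $k\ne0$ we have $\int_{t'}^t|\xi|^2\dd\tau\ge(t-t')^3/12$, so \eqref{eq:lindecay} follows from Gr\"onwall's inequality.

For \eqref{eq:linX} we use a bounded weight as in \cite{BGM17}. Let $\lambda=\nu^{1/3}|k|^{2/3}$, and let $H=\arctan(\lambda(t-\eta/k))$ for $k\ne0$ and $H=0$ for $k=0$. Considering separately $\lambda|t-\eta/k|\le1$ and its complement gives $\partial_tH+\nu|\xi|^2\ge\lambda/2$. Multiply \eqref{eq:e} by $A^2\exp(-H-C\int_0^t\rho)$, which is comparable to $A^2$. The total damping rate is then at least a multiple of $d^2$. Integrating in time and using the Cauchy--Schwarz inequality bounds $\|Af\|_{L^\infty_t}+\|dAf\|_{L^2_t}$ at each $p$, and \eqref{eq:linX} follows.
\end{proof}

\section{Multiplier and product estimates}\label{sec:mult}

Since $|k|=(\nu^{-1/6}|k|^{2/3})^{3/4}(\nu^{1/2}k^2)^{1/4}$, we have
\begin{equation}
 \av\xi\lesssim\nu^{-1/2}d,\qquad \av k+\nu^{-1/6}+\nu^{1/6}|\xi|\lesssim\nu^{-1/2}d^2 .
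 \label{eq:d}
\end{equation}
The definitions of the norms give
\begin{equation}
 \|df\|_{\cY}\le\|f\|_{\cX},\qquad\|df\|_{\cZ}\le\|f\|_{\cY},\qquad
 \|(d^2+\rho+\av t^{-2})f\|_{\cZ}\lesssim\|f\|_{\cX}.
 \label{eq:emb}
\end{equation}
In particular, $\|\bar v\|_{\cY}\lesssim\cR$. Put
\[
 \varpi_q=\av q\,\av{\nu^{1/3}t\,\mathbf 1_{k_q\ne0}},\qquad\gamma(t)=\av t^{-2}+\nu^{1/3}.
\]

\begin{lemma}\label{lem:n}
For $j\ge2$,
\begin{gather}
 \bigl\|\av p^j\sup_tE|n|\bigr\|_{L^2_p}\lesssim\ell M_{j+2}^2,\label{eq:n}\\
 |D\varphi|\lesssim\gamma\varpi^4|w|+|n|+|\bar v|.\label{eq:slow}
\end{gather}
\end{lemma}
\begin{proof}
For $k\ne0$ we have $\av t\lesssim\av p|\xi|$. Together with $|w^2|\le|h||w|/|\xi|$, this gives
\begin{equation}
 \av t|w^2|\lesssim\av p^2|w|,\qquad\rho\lesssim\av p^4\av t^{-2}\qquad(k\ne0).
 \label{eq:ID}
\end{equation}
By \eqref{eq:div} and $t\le T$,
\[
 |w(q)\cdot\xi_p|\lesssim\av r\bigl(|w(q)|+t|w^2(q)|\bigr)\lesssim\av r\bigl(\av q^2|w(q)|+\ell\nu^{-1/3}|\bar v(q)|\bigr).
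\]
Now \eqref{eq:n} follows from $E_p\le E_qE_r$ and the algebra property of $\av p^{-j}L^2$. The bound \eqref{eq:slow} follows from Lemma~\ref{lem:eq}, \eqref{eq:ID} and $\nu|\xi|^2\lesssim\nu^{1/3}\varpi^2$.
\end{proof}

For the rest of this section and in Section~\ref{sec:high}, assume \eqref{eq:boot} and $\delta_*:=\Lambda\delta\le1$. In an integral over $q+r=p$, we call the shorter of $q,r$ the \emph{low} frequency and the other the \emph{high} frequency. This splitting does not depend on time. Low factors will be estimated by
\[
 g=|w|+\nu^{-1/3}|\bar v|+\gamma^{-1}|D\varphi| .
\]
We denote by $\cP$ any operator of the form
\[
 \cP f(t,p)=\int_{|q|\le|r|}\varpi_q^j\,g(t,q)\,|f(t,r)|\dd q,\qquad0\le j\le6,
\]
where $j$ may change from one occurrence to the next.

\begin{lemma}\label{lem:P}
For $p=q+r$,
\begin{equation}
 \frac{d_p}{d_r}+\frac{d_r}{d_p}\lesssim\varpi_q,\qquad\frac{S_p}{S_r}\lesssim\av q^2 .
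 \label{eq:temp}
\end{equation}
The operator $\cP$ is bounded on each of $\cX,\cY,\cZ$, with norm $\lesssim\Lambda\eps$.
\end{lemma}
\begin{proof}
We have $d_p\lesssim d_r+\nu^{1/2}|\xi_q|+\nu^{1/6}|k_q|^{1/3}\lesssim d_r+\nu^{1/6}\varpi_q$ and $d_r\ge\nu^{1/6}$. The roles of $p$ and $r$ can be exchanged. The bound for $S$ follows from $\av{k_p}\lesssim\av{k_r}\av q$ and $\av{h_r}\lesssim\av{h_p}\av q$.

The factor $E$ absorbs the powers of $\nu^{1/3}t$ in $\varpi$. Hence Lemma~\ref{lem:n} and the Cauchy--Schwarz inequality give
\[
 \int\sup_t\varpi_q^7g(t,q)\dd q\lesssim M_{20}+\nu^{-1/3}\ell M_{20}^2\lesssim\Lambda\eps .
\]
On the domain of integration $A_p\lesssim A_r$. The claim now follows from Minkowski's and Young's inequalities, with one power of $\varpi_q$ used to exchange $d_p$ and $d_r$.
\end{proof}

\section{Bounds for the nonlinear interactions}\label{sec:high}

This section proves Proposition~\ref{prop:high}.

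\subsection{The terms that need no correction}

For $a\in\mathbb C^2$ and $\varphi=(\chi,v)$ define
\[
 K_p[a,\varphi]=-\ii(\xi_p^\perp\cdot a)\Bigl(\chi,\ v-\frac{\xi_p^\perp\cdot v}{|\xi_p|^2}\xi_p^\perp\Bigr),\qquad
 Q_s(p)=\int_{k_q\ne0}K_p[v_{-s}(q),\varphi_s(r)]\dd q .
\]
As bilinear maps, $|K_p|\lesssim|\xi_p|$ and $|\partial_tK_p|\lesssim|k_p|$. Also, $K_p$ commutes with $\bS$ in its second argument. So \eqref{eq:temp} gives
\begin{equation}
 \int\bigl|\bS_pK_p[v(q),\varphi(r)]\bigr|\dd q\lesssim|\xi|\,\cP\psi .
 \label{eq:Q}
\end{equation}

\begin{lemma}\label{lem:G}
We have $\cL\psi=L+\bS Q+G$, where
\[
 |L^\perp|\lesssim\rho|\psi|,\qquad|L^1|\lesssim\rho|\psi|+\nu|\xi|^2|v|,\qquad\|G\|_{\cZ}\lesssim\cR+\delta_*\cN .
\]
Consequently $D\psi=\bS Q+F$ with $\|F\|_{\cZ}\lesssim\cN$.
\end{lemma}
\begin{proof}
Let $L$ consist of the $O$-terms in Lemma~\ref{lem:eq}. The remainder $G$ has three parts.

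\emph{Step 1. The lift-up term.} For $k=0$, incompressibility gives $|w^2|\lesssim|l|\av p^{-1}|\bar v|$. By \eqref{eq:Sbounds} and \eqref{eq:d}, $S|l|\lesssim\nu^{-1/2}d^2$. Hence $\|\mathbf 1_{k=0}Sw^2\|_{\cZ}\lesssim\cR$.

\emph{Step 2. The difference between the nonlinearity and $Q$.} We have $w(q)\cdot\xi_p=\xi_p^\perp\cdot v(q)+k_pw^1(q)$, and similarly for $w(r)$. Therefore
\begin{align*}
 n_s^\perp&=\int K_p^\perp[v_{-s}(q),\varphi_s(r)]\dd q+O\Bigl(|k_p|\int|w(q)||w(r)|\dd q\Bigr),\\
 n_s^1&=\int K_p^1[v_{-s}(q),\varphi_s(r)]\dd q+O\Bigl(|k_p|\int|w(q)||w(r)|\dd q+\int_{k_r\ne0}\frac{|h_r|}{|k_r|}|w(q)||\psi(r)|\dd q\Bigr).
\end{align*}
The last term comes from replacing $w^1(r)$ by $\chi(r)$; we bounded it using \eqref{eq:div} and Lemma~\ref{lem:eq}. Next, $|(\PP_pw(r))^2|\lesssim(|h_p||v(r)|+|k_p||w^1(r)|)/|\xi_p|$, so
\[
 |n^2|\lesssim|h_p|\int|v(q)||v(r)|\dd q+|k_p|\int|w(q)||w(r)|\dd q .
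\]

In the terms with the factor $|k_p|$, bound the high factor by $|w|\lesssim|\psi|/S$ and use $\av k/S\le\av k+\nu^{-1/6}$. The terms with $|h_r|/|k_r|$ or $|h_p|/|k_p|$ occur only in the equation for $\chi$, and so are multiplied by $S_p$. For them we use $S|h|/\av k\le\nu^{-1/6}+\nu^{1/6}|h|$. The one exception is the term with $|h_r|/|k_r|$ when $r$ is low, where we use $S_p|w(q)|\lesssim\av r^2|\psi(q)|$. By \eqref{eq:temp} and \eqref{eq:d}, all these errors are bounded by
\[
 \cP\bigl((\av k+\nu^{-1/6}+\nu^{1/6}|h|)\psi\bigr)\lesssim\nu^{-1/2}\cP(d^2\psi).
\]
Their norm in $\cZ$ is $\lesssim\delta_*\cE$, by Lemma~\ref{lem:P} and \eqref{eq:emb}.

\emph{Step 3. Advection by the rolls.} It remains to bound the part $k_q=0$ of the integral of $\bS_pK_p$. If $q$ is low, then $|\bar v(q)|\le\nu^{1/3}g$. If $q$ is high, we keep $\bar v$. Altogether this part is at most
\begin{equation}
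 C\nu^{1/3}|\xi|\cP\psi+C|\xi|\cP\bar v\lesssim\nu^{-1/2}\bigl(d^2\cP\psi+d\,\cP\bar v\bigr).
 \label{eq:rollfactor}
\end{equation}
Since $\|\bar v\|_{\cY}\lesssim\cR$, its norm in $\cZ$ is $\lesssim\delta_*\cN$.

The last assertion follows from $F=L+G-|\xi|^2\sD\psi$ and \eqref{eq:emb}.
\end{proof}

\subsection{The first correction}

Let $J=(1+\nu|\xi_p|^2)^{-1}$, so that $J|\xi_p|\le\nu^{-1/2}$. Define
\begin{equation}
 \mathfrak b_s(q,r)=JK_p[v_{-s}(q),\varphi_s(r)],\qquad
 \cB_s(p)=\int_{k_q\ne0}\frac{\mathfrak b_s(q,r)}{2\ii s\beta k_q}\dd q,\qquad\widetilde\psi=\psi+\bS\cB,
 \label{eq:B}
\end{equation}
and
\[
 I=\sum_s\int_{k_q\ne0}|\bS_p\mathfrak b_s|\dd q,\qquad
 R=\sum_s\int_{k_q\ne0}\bigl|\bS_p(\partial_t+\ii s\beta k_q-\ii s\beta k_r)\mathfrak b_s\bigr|\dd q .
\]

\begin{lemma}\label{lem:B}
We have $\|I\|_{\cX}+\|R\|_{\cZ}\lesssim\delta_*\cN$.
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, $I\lesssim\nu^{-1/2}\cP\psi$, which gives the first bound. The product rule gives
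\[
 (\partial_t+\ii s\beta k_q-\ii s\beta k_r)\mathfrak b_s=\partial_t(JK_p)[v_{-s},\varphi_s]+JK_p[Dv_{-s},\varphi_s]+JK_p[v_{-s},D\varphi_s].
\]
We have $|\partial_t(JK_p)|\lesssim|k_p|$. When $D$ falls on the low factor, we use $|D\varphi|\le\gamma g$. When it falls on the high factor, we use $D\psi=\bS Q+F$ and \eqref{eq:Q}. Thus
\begin{align*}
 R&\lesssim|k|\cP\psi+\nu^{-1/2}\gamma\,\cP\psi+\nu^{-1/2}\cP F+|\xi|\,\cP(|\xi|\cP\psi)\\
 &\lesssim\nu^{-1/2}(d^2+\av t^{-2})\cP\psi+\nu^{-1/2}\cP F+\nu^{-1}d\,\cP(d\,\cP\psi).
\end{align*}
By Lemma~\ref{lem:P} and \eqref{eq:emb}, the three terms have norms $\lesssim\delta_*\cE$, $\delta_*\cN$ and $\delta_*^2\cE$ in $\cZ$.
\end{proof}

\begin{lemma}\label{lem:E}
We have
\[
 \cE\lesssim\eps+\cR+\delta_*\cN,\qquad\|\widetilde\psi\|_{\cX}+\|D\widetilde\psi\|_{\cZ}\lesssim\cN .
\]
\end{lemma}
\begin{proof}
The identity \eqref{eq:phase} gives $D(\bS\cB)=-J\bS Q+O(R)$. Hence
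\[
 \cL\widetilde\psi=L+G+(1-J)\bS Q+O(R+d^2I).
\]
By \eqref{eq:Q},
\[
 (1-J)|\bS Q|\lesssim\nu^{1/2}|\xi|^2\cP\psi\le\nu^{-1/2}d^2\cP\psi .
\]
In the bounds for $L$ we may replace $\psi$ by $\widetilde\psi$, at the cost of $(\rho+d^2)I$. So $\widetilde\psi$ satisfies the assumptions of Lemma~\ref{lem:lin} with a forcing of norm $\lesssim\cR+\delta_*\cN$ in $\cZ$. Since $|\psi-\widetilde\psi|\lesssim I$, the first bound follows from \eqref{eq:linX} and Lemma~\ref{lem:B}. The second follows from $D\widetilde\psi=\cL\widetilde\psi-|\xi|^2\sD\widetilde\psi$ and \eqref{eq:emb}.
\end{proof}

\subsection{The second correction}

For $k_p=0$, equation \eqref{eq:w} gives
\begin{equation}
 \cL\bar v_s=-\ii\PP_p(p^\perp\cdot\sigma_s),\qquad\sigma_s(p)=\int v_{-s}(q)\otimes v_s(r)\dd q .
 \label{eq:stress}
\end{equation}
Here $\cL=\partial_t+|p|^2\sD$, the projection acts in the $(y,z)$ plane, and $p^\perp$ is contracted with the first factor.

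\begin{lemma}\label{lem:R}
We have $\cR\lesssim\delta\eps+\delta_*\cN$.
\end{lemma}
\begin{proof}
Let $\Sigma$ solve $\cL\Sigma=\sigma$ with $\Sigma(0)=0$. Then $\bar v=e^{-t|p|^2\sD}\bar v(0)-\ii\PP_p(p^\perp\cdot\Sigma)$, so \eqref{eq:data} gives $\cR\lesssim\nu^{-1/2}(\eps^2+\|\Sigma\|_{\cX})$. It suffices to find $\Sigma^\sharp$ with
\begin{equation}
 \|\Sigma^\sharp\|_{\cX}+\|\sigma-\partial_t\Sigma^\sharp\|_{\cZ}\lesssim\Lambda\eps\,\cN .
 \label{eq:goal}
\end{equation}
Indeed, \eqref{eq:linX} applied to $\Sigma-\Sigma^\sharp$ then gives $\|\Sigma\|_{\cX}\lesssim\Lambda\eps\cN$.

The part of $\sigma$ with $k_q=k_r=0$ is at most $C\nu^{1/3}\cP\psi\le Cd^2\cP\psi$, which is acceptable in $\cZ$. In the other part $k_q=-k_r\ne0$. We treat the region $|q|\le|r|$; the opposite region is the same after transposing and changing $s$ to $-s$. In the high factor we substitute $v_s(r)=\widetilde\psi_s^\perp(r)-\cB_s^\perp(r)$.

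\emph{Step 1. The quadratic term.} Put
\[
 \Sigma'_s=\int_{|q|\le|r|,\ k_r\ne0}\frac{v_{-s}(q)\otimes\widetilde\psi_s^\perp(r)}{2\ii s\beta k_r}\dd q .
\]
Since $-k_q+k_r=2k_r$, the derivative $\partial_t\Sigma'_s$ equals the term of $\sigma_s$ containing $\widetilde\psi$, up to an error
\[
 O\bigl(\gamma\,\cP\widetilde\psi+\cP(D\widetilde\psi)\bigr).
\]
Also $|\Sigma'|\lesssim\cP\widetilde\psi$. Both bounds satisfy \eqref{eq:goal}, by Lemmas~\ref{lem:P} and \ref{lem:E}.

\emph{Step 2. The cubic term.} The remaining term of $\sigma_s$ is
\[
 -\iint\frac{v_{-s}(q)\otimes\mathfrak b_s^\perp(q',r')}{2\ii s\beta k_{q'}}\dd q'\dd q,\qquad r=q'+r',\quad|q|\le|r|,\quad k_q,k_{q'}\ne0 .
\]
If $k_{r'}=0$, the inner integral contains a roll and is bounded by \eqref{eq:rollfactor}, exactly as in Step~3 of Lemma~\ref{lem:G}. The outer integral is an operator $\cP$. So this part has norm $\lesssim\Lambda\eps\,\delta_*\cN$ in $\cZ$.

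Suppose that $k_{r'}\ne0$. Since $k_q+k_{q'}+k_{r'}=0$, the three factors oscillate with total frequency
\[
 -s\beta k_q-s\beta k_{q'}+s\beta k_{r'}=2s\beta k_{r'}\ne0 .
\]
Let $\Sigma''_s$ be the integral over this region with the additional divisor $2\ii s\beta k_{r'}$. Then $|\Sigma''|\lesssim\cP I$, and $\partial_t\Sigma''_s$ equals the cubic term up to an error $O(\gamma\,\cP I+\cP R)$. By Lemma~\ref{lem:B}, both bounds satisfy \eqref{eq:goal}.

The sum of $\Sigma'$, $\Sigma''$ and their counterparts for $|q|>|r|$ is the required $\Sigma^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Lemmas~\ref{lem:E} and \ref{lem:R} give $\cN\lesssim\eps+\delta_*\cN$. The last term is absorbed when $\delta_*$ is small.
\end{proof}

\section{Estimates for the low norm}\label{sec:low}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Since $S\ge\nu^{1/6}$ and $e^{2\nu^{1/3}T}=\nu^{-60}$, Proposition~\ref{prop:high} gives $M_N\lesssim\nu^{-61}\eps$. We interpolate with \eqref{eq:boot} and note that $61\cdot5/(N-20)<1/20$. This gives
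\begin{equation}
 M_{25}\lesssim\Lambda\nu^{-1/20}\eps,\qquad\text{hence}\qquad\nu^{-1/3}\ell^2M_{25}^2\lesssim\Lambda^2\ell^2\nu^{1/15}\eps\le\eps
 \label{eq:interp}
\end{equation}
for small $\nu$.

\emph{Step 1. The waves.} Apply \eqref{eq:lindecay} to $\varphi$, using Lemma~\ref{lem:eq} and $|\psi|\le|\varphi|$. By \eqref{eq:n} and \eqref{eq:interp},
\[
 \bigl\|\av p^{20}\mathbf 1_{k\ne0}\sup_tE|w|\bigr\|_{L^2_p}\lesssim\eps+\nu^{-1/3}\ell M_{22}^2\lesssim\eps .
\]

\emph{Step 2. The rolls.} Let $\sigma^{\rm w}$ be the part of \eqref{eq:stress} with $k_r\ne0$, and set
\[
 \Sigma^\flat_s=\int_{k_r\ne0}\frac{v_{-s}(q)\otimes v_s(r)}{2\ii s\beta k_r}\dd q .
\]
Then
\begin{equation}
 \partial_t\Sigma_s^\flat=\sigma_s^{\rm w}+\int_{k_r\ne0}\frac{Dv_{-s}(q)\otimes v_s(r)+v_{-s}(q)\otimes Dv_s(r)}{2\ii s\beta k_r}\dd q .
 \label{eq:flat}
\end{equation}
So $\bar v+\ii\PP_p(p^\perp\cdot\Sigma^\flat)$ solves the heat equation with a forcing bounded by
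\[
 C|p|\Bigl(\int_{k_r\ne0}|Dv(q)||v(r)|\dd q+\nu|p|^2|\Sigma^\flat|+\int|\bar v(q)||\bar v(r)|\dd q\Bigr).
\]
We use Lemma~\ref{lem:n} and $\int_0^\infty\gamma\av{\nu^{1/3}t}^4e^{-2\nu^{1/3}t}\dd t\lesssim1$. For $2\le j\le20$, the norm of this forcing in $\av p^{-j}L^2_pL^1_t$ is at most
\[
 CM_{j+5}^2\bigl(1+\nu^{-1/3}\ell M_{j+5}+\nu T+\nu^{2/3}T\bigr)\lesssim M_{j+5}^2 .
\]
Therefore
\begin{equation}
 \bigl\|\av p^j\sup_t|\bar v|\bigr\|_{L^2_p}\lesssim\eps^2+M_{j+5}^2,\qquad2\le j\le20 .
 \label{eq:rolllow}
\end{equation}
With $j=20$, \eqref{eq:interp} shows that the contribution of $\nu^{-1/3}\bar v$ to $M_{20}$ is $\lesssim\eps$.

\emph{Step 3. The streak.} For $k=0$ we have $\cL w_s^1=-w_{-s}^2+n_s^1$. By \eqref{eq:rolllow}, \eqref{eq:n} and \eqref{eq:interp}, its contribution to $M_{20}$ is at most
\[
 C\eps+CT\bigl(\eps^2+\ell M_{25}^2\bigr)\lesssim\eps .
\]

Thus $M_{20}\lesssim\eps$, with a constant independent of $\Lambda$. The second bound in \eqref{eq:lowout} is now \eqref{eq:rolllow} with $j=15$.
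\end{proof}

\section{Stability of the streak after time $T$}\label{sec:late}

\begin{proof}[Proof of Proposition~\ref{prop:late}]
By \eqref{eq:lowout},
\begin{equation}
 \|W_{\ne}(T)\|_{L^2}\lesssim\eps\nu^{30},\qquad\|W_{\ne}(T)\|_{H^{10}}\lesssim T^{10}\eps\nu^{30}\lesssim\eps\nu^{26}.
 \label{eq:atT}
\end{equation}
We assume \eqref{eq:late} on an interval $[T,T_2]$, with $c_1$ determined in Step~2, and improve it. On this interval let
\[
 \tn f=\|f\|_{L^\infty_tH^{10}}+\nu^{1/2}\|\nabla f\|_{L^2_tH^{10}} .
\]

\emph{Step 1. The $x$-averages.} Let $a(y,z)$ be a divergence-free planar field in $H^{10}$, and let $[\cdot]$ denote the average in $z$. Then $[a^2]=0$, and $a\cdot\nabla f=\diver(af-[a^3][f]e_3)$. Each product in the last expression has a factor with zero $z$-average. Poincar\'e's inequality gives
\begin{equation}
 |\av{a\cdot\nabla f,f'}_{H^{10}}|\lesssim\bigl(\|a\|_{H^{10}}\|\nabla f\|_{H^{10}}+\|\nabla a\|_{H^{10}}\|f\|_{H^{10}}\bigr)\|\nabla f'\|_{H^{10}},
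 \label{eq:2D}
\end{equation}
as well as $|\av{a^2,f'}_{H^{10}}|\lesssim\|\nabla a\|_{H^{10}}\|\nabla f'\|_{H^{10}}$.

Average \eqref{eq:els} in $x$. The waves contribute the divergence of the average of $W_{\ne}\otimes W_{\ne}$, and $\nu^{-1/2}\|W_{\ne}\|_{L^4_tH^{10}}^2\lesssim\nu^{15}\eps^2$. The energy estimates in $H^{10}$ therefore read
\begin{align*}
 \tn{\bar W^\perp}&\lesssim\eps^2+\nu^{-1}\tn{\bar W^\perp}^2,\\
 \tn{\bar W^1}&\lesssim\eps+\nu^{-1}\tn{\bar W^\perp}\bigl(1+\tn{\bar W^1}\bigr).
\end{align*}
For small $\delta$, a continuity argument gives
\begin{equation}
 \tn{\bar W^\perp}\lesssim\eps^2,\qquad\tn{\bar W^1}\lesssim\eps+\delta^2 .
 \label{eq:avg}
\end{equation}

\emph{Step 2. The components $W_{\ne}^\perp$.} In this step all output frequencies have $k\ne0$. Put
\[
 \kappa=\av{t-\eta/k}^{-1},\qquad m=\exp\Bigl(-3\int_0^{t-\eta/k}\av\tau^{-1}\mathbf 1_{|\tau|\le1/\nu}\dd\tau\Bigr).
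\]
Then $|k|/|\xi|\le\kappa$, $\nu^3\lesssim m\lesssim\nu^{-3}$ and $\kappa+\nu|\xi|^2\gtrsim\nu^{1/3}$. If $p=q+r$ with $k_q=0$, the arguments $t-\eta/k$ at $p$ and $r$ differ by at most $|q|/|k|$. Hence
\begin{equation}
 \frac{m_p}{m_r}\lesssim\av q^6,\qquad\frac{\kappa_p}{\kappa_r}\lesssim\av q,\qquad
 |k||m_p^2-m_r^2|\lesssim\av q^8(\kappa_p\kappa_r)^{1/2}m_pm_r .
 \label{eq:m}
\end{equation}
The last bound follows from the first two and the mean value theorem.

Pair the last two components of \eqref{eq:w} with $m^2v$. The linear pressure contributes at most $2\kappa m^2|v|^2$. Where $|t-\eta/k|\le1/\nu$, the derivative of $m$ contributes $-3\kappa m^2|v|^2$. Elsewhere, $\kappa\le\nu^3|\xi|^2$. So the linear terms give a dissipation comparable to
\[
 \mathcal D=\|(\kappa+\nu|\xi|^2)^{1/2}mv\|_{L^2_p}^2 .
\]

Consider the terms of $n^\perp$ with one $x$-independent factor. Call its frequency $q$ and that of the other factor $r$. Incompressibility gives $w(r)\cdot\xi_p=v(r)\cdot q^\perp$, and $|(\PP_pe_1)^\perp|\le\kappa_p$. Thus $w^1(r)$ drops out, and these terms equal
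\[
 -\ii k\int_{k_q=0}w_{-s}^1(q)v_s(r)\dd q+O\Bigl(\int_{k_q=0}\av q\bigl(\kappa_p|w^1(q)|+|\xi_p||\bar v(q)|\bigr)|v(r)|\dd q\Bigr).
\]
In the energy contribution of the first integral we exchange $p$ and $r$, using that $\bar W^1$ is real. This replaces $m_p^2$ by $\frac12(m_p^2-m_r^2)$. Since $\av q^{-2}\in L^2(\R\times\Z)$, the bounds \eqref{eq:m} and \eqref{eq:avg} show that the total contribution is at most
\[
 C\bigl(\|\bar W^1\|_{H^{10}}+\nu^{-1}\|\bar W^\perp\|_{H^{10}}\bigr)\mathcal D\lesssim(\eps+\delta^2)\mathcal D .
\]

For the interaction of two waves, $\partial_xW_{\ne}^1=-\partial_yW_{\ne}^2-\partial_zW_{\ne}^3$ gives
\[
 \|W_{\ne}\cdot\nabla W_{\ne}\|_{L^2}\lesssim\|W_{\ne}\|_{W^{1,\infty}}\|\nabla W_{\ne}^\perp\|_{L^2}.
\]
By \eqref{eq:late}, its contribution is $\lesssim\eps\nu^8\nu^{-6}\nu^{-1}\mathcal D$.

It follows that $\frac{\dd}{\dd t}\|mv\|_{L^2_p}^2+c\mathcal D\le0$, where $c$ does not depend on $c_1$. This determines $c_1\in(0,1/4]$ such that
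\begin{equation}
 \|W_{\ne}(t)\|_{H^{-1}}\lesssim\|W_{\ne}^\perp(t)\|_{L^2}\lesssim\nu^{-6}e^{-c_1\nu^{1/3}(t-T)}\|W_{\ne}(T)\|_{L^2}.
 \label{eq:weak}
\end{equation}
The first inequality is incompressibility once more.

\emph{Step 3. Recovery of derivatives.} We have $\|W\|_{H^{10}}\le1$. Writing the nonlinearity in divergence form, we obtain
\[
 \frac{\dd}{\dd t}\|W_{\ne}\|_{H^{10}}^2+c\nu\|\nabla W_{\ne}\|_{H^{10}}^2\le C\nu^{-1}\|W_{\ne}\|_{H^{10}}^2 .
\]
Splitting frequencies at a large multiple of $1/\nu$ gives
\[
 \frac{\dd}{\dd t}\|W_{\ne}\|_{H^{10}}^2+\|W_{\ne}\|_{H^{10}}^2\lesssim\nu^{-23}\|W_{\ne}\|_{H^{-1}}^2 .
\]
With \eqref{eq:atT} and \eqref{eq:weak}, this yields $\|W_{\ne}(t)\|_{H^{10}}\lesssim\eps\nu^{12}e^{-c_1\nu^{1/3}(t-T)}$, which improves \eqref{eq:late}. Hence the solution is global, and \eqref{eq:late} and \eqref{eq:avg} hold on $[T,\infty)$.
\end{proof}

\section{Optimality of the thresholds}\label{sec:sharp}

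\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a small $\delta$ and let $\eps=\delta\nu^{1/2}$. Both families of data below satisfy \eqref{eq:data}. The notation $o(\cdot)$ refers to $\nu\to0$. We first show that in each case
\begin{equation}
 \bar W_s^2(T)=\eps^2\zeta+o(\eps^2)\quad\text{in }L^2,\qquad s=\pm1,
 \label{eq:seed}
\end{equation}
where $\zeta\ne0$ is independent of $\delta$ and $\nu$. By \eqref{eq:stress}, \eqref{eq:lowout} and $\nu T\to0$,
\begin{equation}
 \bar v_s(T)=\bar v_s(0)-\ii\PP_p\Bigl(p^\perp\cdot\int_0^T\sigma_s^{\rm w}\dd t\Bigr)+o(\eps^2).
 \label{eq:vT}
\end{equation}

\emph{Step 1. Rolls.} For (b), take $b_{\rm in}=0$ and $u_{\rm in}=\eps^2(0,a^2,a^3)$. Here $a(y,z)$ is a divergence-free Schwartz field of small norm with $a^2\ne0$. Then $\sigma^{\rm w}=0$, and \eqref{eq:seed} holds with $\zeta=a^2$.

\emph{Step 2. Waves.} For (a), let $\phi=\phi_0(y)\cos z$, where $\phi_0\ne0$ is a real Schwartz function of small norm. Take
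\[
 W_+(0)=\eps(-\partial_z\phi\sin x,\ 0,\ \phi\cos x),\qquad
 W_-(0)=\eps(\partial_z\phi\cos x,\ 0,\ \phi\sin x).
\]
These fields are divergence-free and have zero $x$-average. The second component of the linearized solution vanishes, so this solution is
\[
 w_s^L(t,p)=\exp\Bigl(\ii s\beta kt-\nu\int_0^t|\xi|^2\dd\tau\Bigr)w_s(0,p).
\]
The estimates \eqref{eq:lindecay} and \eqref{eq:n} give
\[
 \bigl\|\av p^{15}\mathbf 1_{k\ne0}\sup_tE|w-w^L|\bigr\|_{L^2_p}\lesssim\nu^{-1/3}\ell\eps^2=o(\eps).
\]
As in \eqref{eq:slow}, $|D(v-v^L)|\lesssim\gamma\varpi^4|w-w^L|+|n|$ for $k\ne0$. Integrate \eqref{eq:flat} in time, once for $v$ and once for $v^L$, and subtract. This shows that $\sigma^{\rm w}$ may be replaced in \eqref{eq:vT} by the stress $\sigma^L$ of $v^L$, with an error $o(\eps^2)$.

Only the $(3,3)$ entry of $\sigma^L$ is nonzero. Without the viscous factors, it is the Fourier transform of the $x$-average of
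\[
 \eps^2\phi^2\cos(x-yt+\beta t)\sin(x-yt-\beta t),
\]
that is, of $-\frac12\eps^2\phi^2\sin(2\beta t)$. The viscous factors contribute $Y(t)=\exp(-\nu\int_0^t(|\xi_q|^2+|\xi_r|^2)\dd\tau)$, where $|k_q|=|k_r|=1$. This function satisfies
\[
 |Y(T)|+|Y'(0)|+|Y'(T)|+\int_0^T|Y''|\dd t\lesssim\nu^{1/3}\av q^4\av r^4 .
\]
Two integrations by parts give
\[
 \int_0^Te^{\pm2\ii\beta t}Y\dd t=\mp\frac1{2\ii\beta}+O\bigl(\nu^{1/3}\av q^4\av r^4\bigr).
\]
Since the data are Schwartz, the time integral of the $(3,3)$ entry is $-\eps^2\phi^2/(4\beta)+o(\eps^2)$ in $H^1$. Thus \eqref{eq:seed} holds with
\[
 \zeta=-\frac1{4\beta}\partial_y\Delta^{-1}\partial_z^2(\phi^2)=\frac1{2\beta}\partial_y\Delta^{-1}\bigl(\phi_0^2\cos2z\bigr)\ne0 .
\]

\emph{Step 3. Lift-up.} For $t\ge T$ we compare $\bar W$ with the solution of the linearized averaged equations starting from $(0,\bar W^\perp(T))$. By \eqref{eq:2D} and \eqref{eq:avg}, the energy estimates of Section~\ref{sec:late} applied to the difference give
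\begin{gather*}
 \tn{\bar W^\perp-e^{\nu(t-T)\Delta}\bar W^\perp(T)}\lesssim(\delta^2+\nu^{15})\eps^2,\\
 \tn{\bar W_s^1+(t-T)e^{\nu(t-T)\Delta}\bar W_{-s}^2(T)}\lesssim\delta^4+o(1).
\end{gather*}
At $t=T+1/\nu$, \eqref{eq:seed} and $\eps^2/\nu=\delta^2$ yield
\[
 \|u^1(t)\|_{L^2}\ge\delta^2\|e^\Delta\zeta\|_{L^2}-C\delta^4-o(1).
\]
Since $e^\Delta\zeta\ne0$, the theorem follows by taking first $\delta_1$ and then $\nu$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Data of size $o(\nu)$, and data of size $o(\nu^{1/2})$ with zero $x$-average, satisfy \eqref{eq:data} with $\eps=o(\nu^{1/2})$. By Theorem~\ref{thm:main}, their solutions remain $o(1)$ in $L^2\cap L^\infty$. For smaller exponents the corresponding statements fail, by Theorem~\ref{thm:sharp} with $\delta=\delta_1$. The damping estimate follows from the first inequality in \eqref{eq:ID} and \eqref{eq:waves}.
\end{proof}

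\begin{thebibliography}{99}

\bibitem{BGM17} J. Bedrossian, P. Germain and N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, \emph{Ann. of Math.} 185 (2017), 541--608.

\bibitem{BGM20} J. Bedrossian, P. Germain and N. Masmoudi, Dynamics near the subcritical transition of the 3D Couette flow I: Below threshold case, \emph{Mem. Amer. Math. Soc.} 266 (2020).

\bibitem{Cha02} S. J. Chapman, Subcritical transition in channel flows, \emph{J. Fluid Mech.} 451 (2002), 35--97.

\bibitem{CL95} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, \emph{J. Differential Equations} 121 (1995), 314--328.

\bibitem{Dol24} M. Dolce, Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables, arXiv:2308.12589.

\bibitem{EP75} T. Ellingsen and E. Palm, Stability of linear flow, \emph{Phys. Fluids} 18 (1975), 487--488.

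\bibitem{Hun66} J. C. R. Hunt, On the stability of parallel flows with parallel magnetic fields, \emph{Proc. Roy. Soc. London Ser. A} 293 (1966), 342--358.

\bibitem{KnoNR} N. Knobel, Sobolev stability for the 2D MHD equations in the non-resistive limit, arXiv:2401.12548.

\bibitem{KnoE} N. Knobel, Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow, arXiv:2505.23391.

\bibitem{Kno3D} N. Knobel, Transition and stability of 3D MHD around Couette flow, arXiv:2511.14609.

\bibitem{Lis20} K. Liss, On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic field, \emph{Comm. Math. Phys.} 377 (2020), 859--908.

\bibitem{RZZ25} Rao, Zhang and Zi (2025), extension of \cite{Lis20} to unequal viscosity and resistivity; cited here as described in \cite[Section~1]{WXZ26}.

\bibitem{RSBH98} S. C. Reddy, P. J. Schmid, J. S. Baggett and D. S. Henningson, On stability of streamwise streaks and transition thresholds in plane channel flows, \emph{J. Fluid Mech.} 365 (1998), 269--303.

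\bibitem{SH92} P. J. Schmid and D. S. Henningson, A new mechanism for rapid transition involving a pair of oblique waves, \emph{Phys. Fluids A} 4 (1992), 1986--1989.

\bibitem{ST83} M. Sermange and R. Temam, Some mathematical questions related to the MHD equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{Sha85} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{Stu54} J. T. Stuart, On the stability of viscous flow between parallel planes in the presence of a co-planar magnetic field, \emph{Proc. Roy. Soc. London Ser. A} 221 (1954), 189--206.

\bibitem{WXZ26} F. Wang, L. Xu and Z. Zhang, The stability threshold for 3D MHD equations around Couette with rationally aligned magnetic field, \emph{SIAM J. Math. Anal.} 58 (2026); arXiv:2505.19822.

\bibitem{WZ21} D. Wei and Z. Zhang, Transition threshold for the 3D Couette flow in Sobolev space, \emph{Comm. Pure Appl. Math.} 74 (2021), 2398--2479.

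\bibitem{WYZ26} J. Wu, T. Yu and N. Zhu, Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel, arXiv:2611.20571.

\end{thebibliography}
\end{document}
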